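# The Cauchy reals and the HoTT book reals can be countable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a topos of sheaves on a locale in which every Dedekind real has a decimal expansion, Markov's principle holds, and there is a surjection from ℕ onto the reals. It follows that the Cauchy reals cannot be proved uncountable in intuitionistic set theory, and that the HoTT book reals cannot be proved uncountable in univalent type theory with propositional resizing. In a second model the HoTT book reals are countable and the Dedekind reals are not. We also answer both questions left open in Booij's comparison of the HoTT book reals with the Euclidean reals, and show that no ordinal bounds the number of steps needed to Cauchy complete ℚ.

## 1. Introduction

Without excluded middle and countable choice there are three fields

$$\mathbb R_C\subseteq\mathbb R_E\subseteq\mathbb R_D .$$

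Here $\mathbb R_D$ is the field of Dedekind reals. A *Cauchy approximation* is a family $(x_\varepsilon)_{\varepsilon\in\mathbb Q_+}$ with $|x_\delta-x_\varepsilon|<\delta+\varepsilon$. The Cauchy reals $\mathbb R_C$ are the limits of rational Cauchy approximations. The Euclidean reals $\mathbb R_E$ of Escardó and Simpson [ES] form the least subset of $\mathbb R_D$ that contains $\mathbb Q$ and is closed under limits of Cauchy approximations. The HoTT book [UF, §11.3] defines a further type $\mathbb R_H$ of reals by higher induction-induction.

An inhabited set is *countable* if $\mathbb N$ surjects onto it. It is *sequence-avoiding* if for every sequence in it there is an element different from all terms. Either excluded middle or countable choice implies that all these fields are sequence-avoiding. We show that without these principles Cantor's theorem can fail for all of them at once.

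### Previous results

Booij [Bo] proved that $\mathbb R_H$, when it exists, is $\mathbb R_E$. Assuming propositional resizing, he also proved that $\mathbb R_E$ has the universal property of $\mathbb R_H$ with respect to sets. He asked whether the restriction to sets and the resizing assumption can be removed. Sheaf models separate $\mathbb R_C$ from $\mathbb R_D$ [FH], and Lubarsky [Lu] showed that $\mathbb R_C$ need not be Cauchy complete.

Blechschmidt and Hutzler [BlH] proved constructively that the MacNeille reals are uncountable. Bauer and Hanson [BH] constructed a parameterized realizability topos in which the *Dedekind* reals are countable, using a non-diagonalizable sequence of Miller [Mi]. According to [BH], the Cauchy reals are uncountable in that topos. Its authors expect, but do not verify, that it yields a model of set theory.

To my knowledge, it was not known whether $\mathbb R_C$ or $\mathbb R_H$ can be countable. Nor was it known whether any of these fields can be countable in a Grothendieck topos or in a model of univalence.

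### New results

The metatheory is ZFC, with inaccessible cardinals when type-theoretic universes are interpreted.

**Theorem A.** *There is a nontrivial locale $X$ such that the following hold in $\mathrm{Sh}(X)$.*

1. *There is an epimorphism $\mathbb N\to\mathbb R_D$.*
2. *Every Dedekind real in $[0,1]$ has a decimal expansion. Hence $\mathbb R_C=\mathbb R_E=\mathbb R_D$.*
3. *The analytic Markov principle: $\neg(x\le0)$ implies $0<x$, for all $x\in\mathbb R_D$.*

Thus the decimal diagonal argument needs a *choice* of expansions. Their existence is not enough for any proof of uncountability.

**Theorem B.** *There is a nontrivial locale $X'$ such that in $\mathrm{Sh}(X')$ we have $\mathbb R_C=\mathbb R_E$, this field is countable, and $\mathbb R_D$ is sequence-avoiding.*

The next theorem answers both of Booij's questions and supplies $\mathbb R_H$ in our models. Its terms are recalled in §6.

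**Theorem C** (in type theory, without resizing). *Let $E\subseteq\mathbb R_D$ contain $\mathbb Q$, be closed under limits, and be contained in every such subset, in any universe. Then $E$ is homotopy-initial among all Cauchy structures. That is, $E$ has the defining property of $\mathbb R_H$.*

By *HoTT* we mean Martin-Löf type theory with univalent universes, propositional truncation and propositional resizing. As in [Bo], $\mathbb R_H$ is specified by homotopy-initiality. This gives the induction principle of [UF], with the computation rules holding as identifications.

**Corollary D.** *HoTT has a model in which $\mathbb R_C\simeq\mathbb R_H\simeq\mathbb R_D$ is countable. It has another in which $\mathbb R_H$ is countable and $\mathbb R_D$ is not. Intuitionistic Zermelo–Fraenkel set theory, IZF, is consistent with statements 1–3 of Theorem A.*

Finally, we consider how far $\mathbb R_E$ can be from $\mathbb R_C$. In a Grothendieck topos put $R_0=\mathbb Q$. For an ordinal $\alpha\ge1$, let $R_\alpha$ consist of the limits of Cauchy approximations in $R_{<\alpha}=\bigcup_{\beta<\alpha}R_\beta$. Then $R_1=\mathbb R_C$, and the chain stabilizes at $\mathbb R_E$. Lubarsky's theorem says that $R_1\ne R_2$ is possible.

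**Theorem E.** *For every ordinal $\alpha\ge1$ there are a nonempty metrizable space $W_\alpha$ and a real $s$ in $\mathrm{Sh}(W_\alpha)$ satisfying $s\in R_\alpha$ and $\neg(s\in R_{<\alpha})$.*

### Method

As in [Mi] and [BH], we defeat diagonalization by solving self-referential equations $x_n=f_n(x_0,x_1,\dots)$ with a fixed-point theorem. We add two ingredients.

First, we replace the interval by a connected space on which the generic real locally has a decimal expansion. This space is a fibrewise Milnor join. A related connectedness device appears in the work of Brattka, Le Roux, Miller and Pauly on connected choice [BLMP].

Second, we force with systems of equations indexed by sets $S\subseteq\mathbb N$ with $\sum_{n\in S}1/(n+1)<\infty$. Our notion of covering is closed under countable intersections. As a result, every real of the model is locally a continuous function from the ground model, and one more equation puts that function on the list.

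## 2. A connected space of decimal expansions

Write $I=[0,1]$. Let $W$ be metrizable and let $s:W\to I$ be a continuous surjection. Embed $W$ in a normed space $B$, and define

$$J(W,s)=\{(x,\,t,\,(1-t)u,\,tv): t\in I,\ u,v\in W,\ s(u)=s(v)=x\}\subseteq I^2\times B^2 .$$

Let $\xi:J(W,s)\to I$ be the first coordinate.

**Lemma 2.1.**

(a) *$J(W,s)$ is covered by two open sets, on each of which $\xi=s\circ\sigma$ for a continuous map $\sigma$ into $W$.*

(b) *The fibres of $\xi$ are path-connected, and there is a continuous $\iota:W\to J(W,s)$ with $\xi\circ\iota=s$.*

(c) *If $W$ is compact, then $J(W,s)$ is compact and connected.*

*Proof.* (a) On $\{t<1\}$ we recover $u$ continuously, and on $\{t>0\}$ we recover $v$.

(b) Within a fibre, move $t$ to $0$, where the point does not depend on $v$. Change $v$ as desired, and move $t$ to $1$, where the point does not depend on $u$. Change $u$, and move $t$ to its desired value. For the second claim take $\iota(u)=(s(u),0,u,0)$.

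(c) The space is a continuous image of a closed subset of $W\times I\times W$. So it is compact, and $\xi$ is a closed surjection with connected fibres onto a connected space. Hence it is connected. ∎

Let $\mathrm{val}:\{0,\dots,9\}^{\mathbb N}\to I$ be decimal evaluation, and put

$$Y=J(\{0,\dots,9\}^{\mathbb N},\mathrm{val}).$$

For $y\in Y^{\mathbb N}$ write $\xi_n(y)=\xi(y_n)$.

**Lemma 2.2.** *Let $S\subseteq\mathbb N$, and let $f_n:Y^{\mathbb N}\to I$ be continuous for $n\in S$. Then some $y$ satisfies $\xi_n(y)=f_n(y)$ for all $n\in S$.*

*Proof.* By compactness we may assume that $S$ is finite. Fix the coordinates outside $S$ and renumber. We need a common zero of functions

$$h_i(y)=\xi(y_i)-f_i(y)\qquad(y\in Y^m,\ 1\le i\le m).$$

By compactness again, it suffices to make all $|h_i|\le\varepsilon$, for a given $\varepsilon>0$.

Choose $\delta>0$ so that moving every coordinate by less than $\delta$ changes each $h_i$ by at most $\varepsilon$. Since $Y$ is connected, there are points $c_0,\dots,c_N\in Y$, with consecutive distances less than $\delta$, such that $\xi(c_0)=0$ and $\xi(c_N)=1$. On the integer points of $[0,N]^m$ put

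$$H_i(k_1,\dots,k_m)=h_i(c_{k_1},\dots,c_{k_m}),$$

and extend $H_i$ by multilinear interpolation on each unit cube.

Then $H_i\le0$ on the face $k_i=0$ and $H_i\ge0$ on the face $k_i=N$. By the Poincaré–Miranda form of Brouwer's theorem, the $H_i$ have a common zero. Take a unit cube containing it. The values of $H_i$ at the vertices of this cube differ by at most $\varepsilon$ and have $0$ as a convex combination. So any vertex gives the required point of $Y^m$. ∎

## 3. The locale

We construct both models together. Let $T$ be a point for Theorem A, and let $T=I^{\omega_1}$ for Theorem B. Put

$$K=Y^{\mathbb N}\times T,\qquad F=C(Y^{\mathbb N},I).$$

The space $K$ is compact Hausdorff. We regard members of $F$, including the $\xi_n$, as functions on $K$. The letter $V$ always denotes an open subset of $K$.

### Conditions

A *condition* is a partial function $p:\mathbb N\rightharpoonup F$ of finite weight

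$$w(p)=\sum_{n\in\operatorname{dom}p}\frac1{n+1}.$$

Its domain may be infinite. Put

$$Z(p)=\{z\in K:\xi_n(z)=p(n)(z)\text{ for all }n\in\operatorname{dom}p\}.$$

This closed set shrinks as $p$ is extended. By Lemma 2.2 it is never empty.

Let $\varphi$ be a property of conditions that is preserved by extension. We say that $\varphi$ holds **for almost all $q$ above $p$** if

$$\forall q\supseteq p\ \ \forall\varepsilon>0\ \ \exists r\supseteq q:\quad w(r)<w(q)+\varepsilon\ \text{ and }\ \varphi(r).$$

We use this phrase only for properties preserved by extension.

**Lemma 3.1.**

(a) *If $\varphi(p)$, then $\varphi$ holds for almost all $q$ above $p$. If $\varphi$ holds for almost all $q$ above $p$, then it holds for some $q\supseteq p$, and for almost all $q$ above any $p'\supseteq p$.*

(b) *Suppose that for almost all $q$ above $p$, $\varphi$ holds for almost all $r$ above $q$. Then $\varphi$ holds for almost all $r$ above $p$.*

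(c) *If each of $\varphi_0,\varphi_1,\dots$ holds for almost all $q$ above $p$, then so does their conjunction.*

(d) *For every $f\in F$ and every $p$, we have $f\in\operatorname{ran}q$ for almost all $q$ above $p$.*

*Proof.* Part (a) is immediate. For (b), extend twice, adding weight less than $\varepsilon/2$ each time.

For (c), let $q\supseteq p$ and $\varepsilon>0$. Choose $q=q_0\subseteq q_1\subseteq\cdots$ with $\varphi_k(q_{k+1})$ and $w(q_{k+1})<w(q_k)+2^{-k-2}\varepsilon$. The union is a condition of weight at most $w(q)+\varepsilon/2$, and it satisfies every $\varphi_k$.

For (d), the harmonic series diverges, so the domain of a condition omits arbitrarily large $n$. Add $n\mapsto f$ for such an $n$. ∎

### The frame

Let $M$ be the set of maps $U$ from conditions to open subsets of $K$ such that $p\subseteq q$ implies $U(p)\subseteq U(q)$. It is a frame under pointwise unions and finite intersections. Define

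$$(jU)(p)=\bigcup\{V:\ \overline V\cap Z(q)\subseteq U(q)\text{ for almost all }q\text{ above }p\}.$$

By Lemma 3.1(a), $jU\in M$. A compact subset of $(jU)(p)$ is covered by finitely many of these sets $V$. So Lemma 3.1(c) gives, for compact $C\subseteq K$,

$$C\subseteq(jU)(p)\ \Longrightarrow\ C\cap Z(q)\subseteq U(q)\text{ for almost all }q\text{ above }p.\tag{1}$$

**Lemma 3.2.** *The map $j$ is a nucleus on $M$. The element $\bot=j(\varnothing)$ satisfies $K\setminus Z(p)\subseteq\bot(p)\ne K$ for every $p$.*

*Proof.* Clearly $j$ is monotone. Each point of $U(p)$ has a neighbourhood whose closure lies in $U(p)$, so $U\le jU$. If $V$ witnesses $z\in(jU)(p)$ and $V'$ witnesses $z\in(jU')(p)$, then $V\cap V'$ witnesses $z\in j(U\wedge U')(p)$. So $j$ preserves finite meets.

Suppose that $V$ witnesses $z\in(jjU)(p)$. For almost all $q$ above $p$, the compact set $\overline V\cap Z(q)$ lies in $(jU)(q)$. For such $q$, (1) gives $\overline V\cap Z(r)\subseteq U(r)$ for almost all $r$ above $q$, because $Z(r)\subseteq Z(q)$. By Lemma 3.1(b), $z\in(jU)(p)$. Hence $jj=j$.

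A point outside $Z(p)$ has a neighbourhood whose closure misses $Z(p)$, so it lies in $\bot(p)$. If $\bot(p)=K$, then (1) gives a condition $q$ with $Z(q)=\varnothing$, contrary to Lemma 2.2. ∎

The fixed points of $j$ therefore form a nontrivial frame $\mathcal H$ with least element $\bot$ [J1, II.2]. Its finite meets are pointwise, and its joins are obtained by applying $j$ to pointwise unions. The corresponding locale is $X$ when $T$ is a point, and $X'$ when $T=I^{\omega_1}$. Put

$$Z^*(p)=K\setminus\bot(p).$$

This is a closed subset of $Z(p)$.

**Lemma 3.3.**

(a) (Compactness.) *Let $(A_i)$ be a nonempty family in $\mathcal H$, and let $C\subseteq(\bigvee_iA_i)(p)$ be compact. Then $C\subseteq\bigcup_iA_i(q)$ for almost all $q$ above $p$.*

(b) (Locality.) *Let $A,B\in\mathcal H$, and fix a base of $K$. Suppose that whenever $V$ is basic and $\overline V\subseteq A(p)$, we have $V\subseteq B(q)$ for almost all $q$ above $p$. Then $A\le B$.*

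*Proof.* Part (a) follows from (1), since each $A_i(q)$ contains $K\setminus Z(q)$.

For (b), let $z\in A(p)$. Choose basic neighbourhoods $V',V$ of $z$ with $\overline{V'}\subseteq V$ and $\overline V\subseteq A(p)$. Then $V'$ witnesses $z\in(jB)(p)=B(p)$. ∎

Consider the element of $M$ that equals $V$ on the extensions of $p$ and is empty elsewhere. Let $[p,V]\in\mathcal H$ be its image under $j$. Write $[V]=[\varnothing,V]$. Then $V\mapsto[V]$ is a frame homomorphism, and for $A\in\mathcal H$,

$$[p,V]\le A\iff V\subseteq A(p),\qquad [p,V]\wedge[V']=[p,V\cap V'].\tag{2}$$

We write $\|\varphi\|\in\mathcal H$ for the truth value of an internal statement $\varphi$. We write $(p,V)\Vdash\varphi$ if $V\subseteq\|\varphi\|(p)$.

## 4. The reals of the model

We use the standard description of reals in a localic topos [FH; J2, D4.7]. A Dedekind real $x$ over $A\in\mathcal H$ is given by truth values $\|a<x\|$ and $\|x<b\|$ below $A$, for rational $a,b$, subject to the cut axioms. An internal sequence over $A$ is an external sequence of sections over $A$.

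Each continuous $f:K\to\mathbb R$ gives a global real $\hat f$, with

$$\|a<\hat f\|=[\{f>a\}],\qquad\|\hat f<b\|=[\{f<b\}].$$

The map $f\mapsto\hat f$ preserves the ring and lattice operations.

**Lemma 4.1.** *We have $(p,V)\Vdash\hat f\le\hat g$ if and only if $f\le g$ on $V\cap Z^*(p)$. The same holds for equality.*

*Proof.* The statement $\hat f\le\hat g$ is the negation of $\hat g<\hat f$, whose truth value is $[\{g<f\}]$. By (2), it is forced exactly when $V\cap\{g<f\}\subseteq\bot(p)$. Equality is the conjunction of two inequalities. ∎

The key lemma says that locally there are no other reals.

**Lemma 4.2.** *Let $x$ be a Dedekind real in $[0,1]$ over $A$, and let $\overline V\subseteq A(p)$. For almost all $q$ above $p$ there is a continuous $f:K\to I$ with $(q,V)\Vdash x=\hat f$.*

*Proof.* Put $L_a=\|a<x\|$ and $U_b=\|x<b\|$. Locatedness gives $A\le L_a\vee U_b$ for rationals $a<b$. There are countably many such pairs. By Lemmas 3.3(a) and 3.1(c), almost all $q$ above $p$ satisfy

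$$\overline V\subseteq L_a(q)\cup U_b(q)\quad\text{for all rationals }a<b.$$

Fix such a $q\supseteq p$. Put $C=\overline V\cap Z^*(q)$, and consider its relatively open subsets $L'_a=C\cap L_a(q)$ and $U'_b=C\cap U_b(q)$. They have the following properties.

- If $a<b$, then $L'_a\cup U'_b=C$.
- If $a\ge b$, then $L'_a\cap U'_b=\varnothing$, because $L_a\wedge U_b=\bot$.
- The sets $L'_a$ decrease as $a$ increases.
- $L'_a=C$ for $a<0$, and $U'_b=C$ for $b>1$.

Define $f:C\to I$ by $f(z)=\sup\{a:z\in L'_a\}$. These properties give

$$\{f>a\}\subseteq L'_a\subseteq\{f\ge a\},\qquad\{f<b\}\subseteq U'_b\subseteq\{f\le b\}.$$

Hence $\{f>a\}=\bigcup_{a'>a}L'_{a'}$ and $\{f<b\}=\bigcup_{b'<b}U'_{b'}$ are open in $C$, and $f$ is continuous. Extend it to $f:K\to I$ by Tietze's theorem.

The points of $V\setminus C$ lie in $\bot(q)$, and hence in every $L_a(q)$ and $U_b(q)$. Therefore

$$V\cap\{f>a\}\subseteq L_a(q),\qquad V\cap\{f<b\}\subseteq U_b(q).$$

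By (2), $(q,V)$ forces $a<\hat f\Rightarrow a<x$ and $\hat f<b\Rightarrow x<b$ for all rationals $a,b$. These implications say that $\hat f\le x$ and $x\le\hat f$. ∎

Put $e_n=\hat\xi_n$. This defines a morphism $e:\mathbb N\to[0,1]$ of the topos. Let $\operatorname{im}e$ be its image.

**Lemma 4.3.** *Every $e_n$ has a decimal expansion, and $\hat f\in\operatorname{im}e$ for every $f\in F$.*

*Proof.* By Lemma 2.1(a), $K$ is covered by two open sets $V$ on which $\xi_n=\mathrm{val}\circ\sigma$ with $\sigma$ continuous. Each digit of $\sigma$ is locally constant on $V$, so the digits define an internal digit sequence over $[V]$. By Lemma 4.1, the decimal formed by its first $k$ digits is within $10^{-k}$ of $e_n$. This proves the first claim.

If $q(n)=f$, then $f=\xi_n$ on $Z^*(q)$, so $(q,K)\Vdash\hat f=e_n$. Lemma 3.1(d) and locality give the second claim. ∎

Write $\kappa(x)=\max(0,\min(1,x))$.

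### Proof of Theorem A

Here $T$ is a point, so $F=C(K,I)$.

**Parts 1 and 2.** Let $x\in[0,1]$ be a real over $A$. Lemma 4.2 and locality give $A\le\bigvee_{f\in F}\|x=\hat f\|$. By Lemma 4.3, $A\le\|x\in\operatorname{im}e\|$. So $e$ is an epimorphism onto $[0,1]$, and every element of $[0,1]$ has a decimal expansion.

Every Dedekind real lies in $[-m,m]$ for some integer $m\ge1$. It therefore has the form $m(2e_n-1)$, and this is a Cauchy real. Composing $(m,n)\mapsto m(2e_n-1)$ with a bijection $\mathbb N\to\mathbb N^2$ gives the required epimorphism.

**Part 3.** Replacing $x$ by $\kappa(x)$, it suffices to prove $\neg(\hat f=0)\Rightarrow0<\hat f$ for $f\in F$. Let $A=\|\neg(\hat f=0)\|$ and $\overline V\subseteq A(p)$. Put $C_0=\overline V\cap\{f=0\}$. We claim that

$$C_0\cap Z(q)=\varnothing\quad\text{for almost all }q\text{ above }p.$$

For such $q$ we have $V\subseteq\{f>0\}\cup\bot(q)\subseteq\|0<\hat f\|(q)$. So the claim and locality finish the proof.

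Suppose the claim fails. Then there are $q\supseteq p$ and $\varepsilon>0$ such that

$$C_0\cap Z(r)\ne\varnothing\quad\text{whenever }r\supseteq q\text{ and }w(r)<w(q)+2\varepsilon.\tag{3}$$

Choose $n\notin\operatorname{dom}q$ with $1/(n+1)<\varepsilon$, and let

$$q'=q\cup\{n\mapsto\max(0,\xi_n-f)\}.$$

On $Z(q')$, $\xi_n>0$ implies $f=0$. So $(q',\{\xi_n>0\})\Vdash\hat f=0$. The compact set $C_1=\overline V\cap\{\xi_n=1\}$ therefore lies in $A(q')\cap\|\hat f=0\|(q')=\bot(q')$. By (1), there is $r\supseteq q'$ with $w(r)<w(q)+2\varepsilon$ and $C_1\cap Z(r)=\varnothing$.

Let $r'$ be $r$ with its value at $n$ replaced by the constant function $1$. Then $r'\supseteq q$ and $w(r')=w(r)$, so (3) gives a point $z\in C_0\cap Z(r')$. We have $\xi_n(z)=1$ and $f(z)=0$, so $z$ also satisfies the $n$th equation of $r$. Thus $z\in C_1\cap Z(r)$, a contradiction. ∎

**Remark.** No nonempty topological space could replace $X$. At a point of such a space, the countably many values of the $e_n$ would have to include every constant in $I$.

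## 5. Proof of Theorem B

Now $T=I^{\omega_1}$. We use the base of sets $V=V_1\times V_2$, where $V_1\subseteq Y^{\mathbb N}$ is open and $V_2\subseteq T$ is a nonempty basic open box with intervals as sides. Each such $V_2$ is connected.

Every $Z(q)$ is a product with $T$. So whether $\overline V$ misses $Z(q)$ depends only on $V_1$. By the definition of $\bot$, every $Z^*(q)$ is also a product with $T$.

**Step 1: $\operatorname{im}e$ is closed under limits.** Over $A$, let $x\in[0,1]$ and $x_k\in\operatorname{im}e$ satisfy $|x-x_k|\le2^{-k}$ for all $k$. Let $V=V_1\times V_2$ be basic, with $\overline V\subseteq A(p)$. By Lemmas 4.2, 3.3(a) and 3.1(c), almost all $q$ above $p$ have both of the following properties.

- There are continuous $f,f_k:K\to I$ such that $(q,V)$ forces $x=\hat f$ and $x_k=\hat f_k$ for all $k$.
- For every $k$, the open sets $\|x_k=e_n\|(q)$, $n\in\mathbb N$, cover $V$.

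Fix such a $q\supseteq p$. By Lemma 4.1, on $V\cap Z^*(q)$ each $f_k$ locally equals one of the $\xi_n$, and $|f-f_k|\le2^{-k}$.

The set $V\cap Z^*(q)$ is a union of connected slices $\{y\}\times V_2$. On each slice every $f_k$ is locally constant, hence constant. So $f$ is constant on each slice too. Choose $t_0\in V_2$ and put $g(y)=f(y,t_0)$. Then $g\in F$ and $(q,V)\Vdash x=\hat g$. Lemma 4.3 and locality give $A\le\|x\in\operatorname{im}e\|$.

**Step 2: $\mathbb R_C=\mathbb R_E$, and this field is countable.** We argue internally. By Lemma 4.3 and Step 1, the set $\{x:\kappa(x)\in\operatorname{im}e\}$ contains $\mathbb Q$ and is closed under limits. Hence

$$\mathbb R_E\cap[0,1]\subseteq\operatorname{im}e\subseteq\mathbb R_C .$$

By its minimality, $\mathbb R_E$ is closed under rational affine maps. So $\mathbb R_E$ consists exactly of the Cauchy reals $m(2e_n-1)$.

**Step 3: $\mathbb R_D$ is sequence-avoiding.** Let $(x_k)$ be a sequence of reals over $A$, and let $\overline V\subseteq A(p)$. For almost all $q$ above $p$ there are continuous $f_k:K\to I$ with $(q,V)\Vdash\kappa(x_k)=\hat f_k$ for all $k$. By the Stone–Weierstrass theorem, each $f_k$ depends on only countably many coordinates of $T$. Let $\tau:K\to I$ be a coordinate of $T$ on which no $f_k$ depends.

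We claim that $\|\hat\tau=\hat f_k\|=\bot$. Let $r$ be a condition, and put $O=\|\hat\tau=\hat f_k\|(r)$. By Lemma 4.1, $\tau=f_k$ on $O\cap Z^*(r)$. If this set had a point, we could change its $\tau$-coordinate slightly without leaving the set or changing $f_k$. So the set is empty, that is, $O\subseteq\bot(r)$.

Since $\hat\tau\in[0,1]$, it follows that $(q,V)\Vdash\forall k\,\neg(\hat\tau=x_k)$. By locality, $A\le\|\exists x\,\forall k\,\neg(x=x_k)\|$. ∎

## 6. The HoTT book reals

Following [Bo], a *Cauchy structure* is a type $S$ with proposition-valued relations $\sim_\varepsilon$ for $\varepsilon\in\mathbb Q_+$, together with:

- a map $\mathrm{rat}:\mathbb Q\to S$;
- a map $\lim$ into $S$, defined on the *Cauchy approximations*, that is, the families $x:\mathbb Q_+\to S$ with $x_\delta\sim_{\delta+\varepsilon}x_\varepsilon$;
- maps $\mathrm{eq}:(\forall\varepsilon.\ u\sim_\varepsilon v)\to u=v$.

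These are subject to four laws:

$$\begin{aligned}
&\text{(D1)}\quad |q-r|<\varepsilon\ \Rightarrow\ \mathrm{rat}\,q\sim_\varepsilon\mathrm{rat}\,r,\\
&\text{(D2)}\quad \mathrm{rat}\,q\sim_\varepsilon y_\delta\ \Rightarrow\ \mathrm{rat}\,q\sim_{\varepsilon+\delta}\lim y,\\
&\text{(D3)}\quad x_\delta\sim_\varepsilon\mathrm{rat}\,r\ \Rightarrow\ \lim x\sim_{\varepsilon+\delta}\mathrm{rat}\,r,\\
&\text{(D4)}\quad x_\delta\sim_\varepsilon y_\eta\ \Rightarrow\ \lim x\sim_{\varepsilon+\delta+\eta}\lim y.
\end{aligned}$$

A *morphism* is a map preserving each $\sim_\varepsilon$, with identifications witnessing that it preserves $\mathrm{rat}$, $\lim$ and $\mathrm{eq}$. A Cauchy structure is *homotopy-initial* if its type of morphisms to any Cauchy structure is contractible. The set $E$ of Theorem C inherits a Cauchy structure from $\mathbb R_D$, in which $u\sim_\varepsilon v$ means $|u-v|<\varepsilon$ [Bo].

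The difficulty is that $S$ need not be a set, and that no symmetry or triangle inequality is assumed. We show that $S$ always contains a subtype that has these properties and is closed under the operations.

### Proof of Theorem C

Fix a Cauchy structure $S$. For rational $a\ge0$, write $u\approx_av$ if both $u\sim_\varepsilon v$ and $v\sim_\varepsilon u$ hold for every $\varepsilon>a$. This relation is symmetric, and monotone in $a$. It holds as soon as $u\approx_{a+\theta}v$ for all $\theta>0$. Also $u\approx_0v$ implies $u=v$. By (D4),

$$x_\delta\approx_ay_\eta\ \Longrightarrow\ \lim x\approx_{a+\delta+\eta}\lim y.\tag{4}$$

Let $S_0=\{u:S\mid u\approx_0u\}$. On this subtype, $\approx_0$ is a reflexive mere relation that implies identity. So $S_0$ is a set [UF, Theorem 7.2.2]. For $u\in S_0$, let $c(u)$ be $\lim$ of the constant approximation at $u$. Put

$$S_1=\{u\in S_0\mid u\approx_0c(u)\}.$$

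By (D1)–(D3), every $\mathrm{rat}\,q$ lies in $S_1$.

**Step 1: the triangle inequality holds in $S_1$.** Let $u,v,w\in S_1$ with $u\approx_av$ and $v\approx_bw$. Let $\theta\in\mathbb Q_+$ and $\delta=a+\theta$. Define

$$x_\varepsilon=\begin{cases}u&\text{if }\varepsilon<\delta,\\ v&\text{if }\varepsilon\ge\delta.\end{cases}$$

This is a Cauchy approximation, since two indices falling in different cases have sum greater than $a$. Applying (4) at small indices gives $\lim x\approx_0c(u)$, so $\lim x=u$. Applying (4) to $x_\delta\approx_bw$ gives $\lim x\approx_{b+\delta+\theta}c(w)$. Thus $u\approx_{a+b+2\theta}w$ for every $\theta$, and so $u\approx_{a+b}w$.

**Step 2: if $x$ is a Cauchy approximation in $S_1$, then $\ell=\lim x$ lies in $S_1$ and $x_\varepsilon\approx_\varepsilon\ell$.** By (4), $\ell\approx_{2\delta}\ell$ for every $\delta$, so $\ell\in S_0$.

Applying (D4) to constant approximations shows that $\sim_\varepsilon$ is monotone in $\varepsilon$ on $S_1$. Hence $x_\varepsilon\approx_{\varepsilon+\eta}x_\eta$. By (4), $c(x_\varepsilon)\approx_{\varepsilon+3\eta}\ell$ for every $\eta$, so $x_\varepsilon\approx_\varepsilon\ell$. By (4) again, $\ell\approx_{3\varepsilon}c(\ell)$ for every $\varepsilon$, so $\ell\in S_1$.

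**Step 3: construction of a map $E\to S$.** Say that $s\in S_1$ *represents* $z\in\mathbb R_D$ if

$$|z-q|<a\ \Longrightarrow\ s\approx_a\mathrm{rat}\,q\qquad\text{for all }q\in\mathbb Q,\ a\in\mathbb Q_+.$$

Suppose that $s,s'$ represent $z,z'$ and that $|z-z'|<a$. Choose $\theta\in\mathbb Q_+$ with $|z-z'|<a-3\theta$, and $q\in\mathbb Q$ with $|z-q|<\theta$. Then $|z'-q|<a-2\theta$, so Step 1 gives $s\approx_{a-\theta}s'$. Thus

$$|z-z'|<a\ \Longrightarrow\ s\sim_as'.\tag{5}$$

Taking $z=z'$ and using $\mathrm{eq}$, we see that the type of representatives of $z$ is a proposition. So the represented reals form a subset of $\mathbb R_D$, on which the representative is a function.

By (D1), $\mathrm{rat}\,q$ represents $q$. Now let $(z_\varepsilon)$ be a Cauchy approximation with limit $z$, and let $s_\varepsilon$ represent $z_\varepsilon$. By (5), $(s_\varepsilon)$ is a Cauchy approximation. If $|z-q|<a$, choose $\varepsilon$ with $|z-q|<a-2\varepsilon$. Then $|z_\varepsilon-q|<a-\varepsilon$, and so

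$$\lim s\approx_\varepsilon s_\varepsilon\approx_{a-\varepsilon}\mathrm{rat}\,q .$$

By Steps 1 and 2, $\lim s$ represents $z$.

By the minimality of $E$, every $z\in E$ has a representative $f(z)$. We have shown that $f$ preserves $\sim_\varepsilon$, $\mathrm{rat}$ and $\lim$.

**Step 4: contractibility.** Any map $E\to S$ preserving the relations takes its values in $S_0$. Since $S_0$ is a set and a subtype of $S$, the type $u=_Sv$ is a proposition whenever $u\in S_0$. For such a map, preservation of $\mathrm{rat}$ and $\lim$ is therefore a proposition, and preservation of $\mathrm{eq}$ is a contractible type. So $f$ is a morphism, and morphisms with equal underlying maps are equal.

If $f'$ is another morphism, the subset of $E$ on which $f=f'$ contains $\mathbb Q$ and is closed under limits. By minimality it is all of $E$. ∎

### Proof of Corollary D

Shulman [Sh, Theorem 11.2 and Proposition 11.3] proves that, given enough inaccessible cardinals, every Grothendieck $(\infty,1)$-topos is presented by a model of Martin-Löf type theory with univalent universes and propositional resizing. With resizing, propositional truncations and set quotients can be constructed within each universe. Apply this to the sheaves of spaces on $X$ and on $X'$.

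The $0$-truncated objects of these models form $\mathrm{Sh}(X)$ and $\mathrm{Sh}(X')$. The natural numbers, the type of propositions, function types between sets and the truncated logical operations all have their usual topos interpretations. So the conclusions of Theorems A and B hold in the respective models.

By resizing, $\mathbb R_E$ exists as an intersection of subsets of $\mathbb R_D$, and it is least among such subsets in every universe. By Theorem C it is $\mathbb R_H$. This proves the statements about HoTT.

For IZF, take the Heyting-valued universe over the frame of $X$. It satisfies IZF [Gr], and its natural numbers and their iterated power sets are those of $\mathrm{Sh}(X)$. So it satisfies statements 1–3 of Theorem A. ∎

## 7. Proof of Theorem E

In sheaves on a space, $\mathbb R_D$ is the sheaf of continuous real functions [FH]. Unwinding the definition of the hierarchy gives the following description, for any space $U$.

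- $R_0(U)$ consists of the locally constant rational functions.
- $R_{<\alpha}(U)$ consists of the functions that lie locally in some $R_\beta$ with $\beta<\alpha$.
- Let $G_\alpha(U)$ be the set of uniform limits of sequences in $R_{<\alpha}(U)$. Then $R_\alpha(U)$ consists of the functions that lie locally in $G_\alpha$.

The classes $R_\alpha$ increase with $\alpha$. By induction, they are closed under rational linear combinations and under precomposition with continuous maps. On open subsets of $I$, a locally uniform limit of locally constant functions is locally constant. Hence every function in any $R_\alpha$ is *constant along paths*.

We define metrizable spaces $W_\alpha$ and continuous surjections $s_\alpha:W_\alpha\to I$ by recursion, writing $Y_\alpha=J(W_\alpha,s_\alpha)$. Let $W_1=\{0,\dots,9\}^{\mathbb N}$ and $s_1=\mathrm{val}$. For $\alpha\ge2$, let

$$W_\alpha=\Big(\coprod_{1\le\beta<\alpha}Y_\beta\Big)^{\mathbb N},\qquad s_\alpha(y)=\sum_{n\ge0}2^{-n-1}\xi(y_n).$$

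We prove three statements by induction on $\alpha\ge1$. The first two give the theorem.

(i) $s_\alpha\in G_\alpha(W_\alpha)$. Hence $\xi\in R_\alpha(Y_\alpha)$, by Lemma 2.1(a).

(ii) $s_\alpha|_U\notin R_{<\alpha}(U)$ for every nonempty open $U\subseteq W_\alpha$.

(iii) Every function in $G_\alpha(Y_\alpha)$ is constant.

Let $\alpha=1$. The map $\mathrm{val}$ is the uniform limit of its partial sums and is nowhere locally constant, which gives (i) and (ii). Statement (iii) holds because $Y_1$ is connected.

Let $\alpha\ge2$. By the induction hypothesis, the partial sums of $s_\alpha$ lie in $R_{<\alpha}(W_\alpha)$. This gives (i).

**Claim.** *Let $U\subseteq W_\alpha$ be open, $k\in R_{<\alpha}(U)$ and $y\in U$. Then $k$ is constant on a subset of $U$ of the form*

$$B=\{y_0\}\times\dots\times\{y_{m-1}\}\times Y_\beta\times Y_\beta\times\cdots,\qquad 1\le\beta<\alpha .$$

Indeed, on some neighbourhood of $y$ we have $k\in G_\beta$ with $1\le\beta<\alpha$. For large $m$ this neighbourhood contains $B$. By (iii) for $\beta$, the restriction $k|_B$ is constant in each coordinate separately. It is therefore constant on the dense set of points of $B$ that differ from a fixed point in finitely many coordinates. Continuity proves the claim.

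For such a set $B$ we have

$$s_\alpha(B)=[a,\,a+2^{-m}],\qquad\text{where } a=\sum_{n<m}2^{-n-1}\xi(y_n).$$

So $s_\alpha$ is not constant on $B$, and (ii) follows.

For (iii), it suffices to show that every $h\in R_{<\alpha}(Y_\alpha)$ is constant. The fibres of $\xi$ are path-connected, so $h=g\circ\xi$ for some function $g:I\to\mathbb R$. By Lemma 2.1(b), $g\circ s_\alpha=h\circ\iota$ lies in $R_{<\alpha}(W_\alpha)$.

Given $x\in I$, apply the claim to $g\circ s_\alpha$ at a point $y$ with $\xi(y_n)=x$ for all $n$. It shows that, for some $m$, the function $g$ is constant on

$$[\,x-2^{-m}x,\ x+2^{-m}(1-x)\,].$$

This is a neighbourhood of $x$ in $I$. So $g$ is locally constant, and hence $g$ and $h$ are constant. ∎
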